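# Entanglement generation in nonlinear quantum thermal machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar, Freitas and Paz showed that a weakly driven, weakly damped harmonic machine entangles two cold reservoirs, and conjectured that linearity is not essential. We prove the conjecture for machines with finitely many levels. If such a machine absorbs work at a finite rate, then below a nonzero temperature the distillable entanglement between its reservoirs grows at least linearly in time. The coupling strength and the driving protocol are arbitrary, and no stationary regime is assumed. For the spin-boson model with a smooth periodic bias, linear growth holds with no assumption on the work. We also extend the original harmonic result to every driving amplitude and damping for which the machine is stable.

## I. Introduction

One aim of quantum thermodynamics is to identify quantum effects that a machine cannot avoid. Aguilar, Freitas and Paz [1] found such an effect in a parametric oscillator coupled to two bosonic reservoirs. The driving creates pairs of excitations, through the process that also limits cooling [2], and at low temperature these pairs entangle the reservoirs. Their rate is obtained to leading order in the driving and at weak damping, for long but not arbitrarily long times. They conjectured that the phenomenon extends beyond linear machines.

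Related results depend on solvable models or on approximations. Reference [3] analyzes further correlations in the same linear model, and entanglement rates of Gaussian beams were defined in Ref. [4]. Extensive entanglement has been found across biased or driven impurities of free fermions [5,6]. For two-level systems, there are studies of reservoir correlations in a driven machine [7] and of entanglement in resonance fluorescence [8]. We know of no earlier proof of time-extensive entanglement for a general nonlinear machine.

We consider any $d$-level machine with a bounded time-dependent Hamiltonian, coupled to both reservoirs through one operator, as in Ref. [1]. Let $W(t)$ be the work done on it and $E_D(t)$ the distillable entanglement between the reservoirs. We prove that for every power $P>0$ there is a rate $\Gamma>0$ such that, at low temperature and for all large $t$,

$$W(t)\ge Pt\quad\Longrightarrow\quad E_D(t)\ge \Gamma t-2\ln d. \tag{1}$$

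The main obstacle is that work could be radiated as a coherent wave, which carries no entanglement. We show that causality forbids this for a bounded machine. The argument uses the analyticity behind the Reeh–Schlieder theorem, and is in the spirit of Aks's theorem that scattering implies production [9]. Two other known ideas enter. Only coherent states leave a beam splitter uncorrelated when the other input is the vacuum [10], and a cold channel carries little entropy [11].

Section II defines the model and Section III derives the exact relations we need. Section IV connects work with pair creation, and Section V connects pair creation with entanglement and states the theorems. Section VI discusses their scope. The longer proofs are in the appendices.

## II. The model

A system $\mathcal S$ of dimension $d$ is coupled to reservoirs $\mathcal E_\alpha$, $\alpha=L,R$. With $\hbar=k_B=1$, the total Hamiltonian at time $u$ is

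$$H_u+\sum_\alpha\int_0^\infty\! d\omega\,\Big[\omega\, b_\alpha^\dagger(\omega) b_\alpha(\omega)+X g_\alpha(\omega)\big(b_\alpha(\omega)+b_\alpha^\dagger(\omega)\big)\Big]. \tag{2}$$

Here $H_u$ and $X$ are Hermitian operators on $\mathcal S$. We take $H_u$ piecewise continuous, with $\|H_u\|\le h$, and $\|X\|\le1$. The spectral densities $J_\alpha=g_\alpha^2$ are smooth and positive on $(0,\infty)$, and

$$J_\alpha(\omega)\le C\omega^\sigma e^{-\omega/\omega_c} \tag{3}$$

for some $\sigma>0$. They need not be small or proportional to each other. We write $J=J_L+J_R$ and set $\omega_c=1$.

Initially $\mathcal S$ is in an arbitrary state, uncorrelated with the reservoirs. These are thermal, with temperatures $T_\alpha\ge0$ and Planck occupations $n_\alpha(\omega)$. The work $W(t)$ is the increase of the mean total energy between times $0$ and $t$.

Let $K_\alpha$ be a finite-dimensional space of modes of $\mathcal E_\alpha$, supported away from zero frequency. We define $E_D(t)$ as the supremum, over $K_L$ and $K_R$, of the distillable entanglement between them, in nats. It is a lower bound on the logarithmic negativity, which is the measure used in Ref. [1]. The hashing inequality gives [12]

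$$E_D(t)\ge S(K_R)-S(K_LK_R), \tag{4}$$

where $S$ is the von Neumann entropy at time $t$. This finite-dimensional inequality extends to our states by locally truncating the number of quanta and using the continuity bound (B2).

## III. Solution in terms of wave packets

We use the interaction picture of the reservoirs, which does not affect their entanglement. We represent each thermal field as a vacuum field, still called $b_\alpha$, plus a classical complex Gaussian field $\beta_\alpha$ with covariance $n_\alpha(\omega)\delta(\omega-\omega')$. The propagator $U(u)$ is then generated by

$$H_u+X(B_u+F_u),\qquad B_u=\sum_\alpha\int g_\alpha e^{-i\omega u}\,b_\alpha\,d\omega+\text{h.c.} \tag{5}$$

The random force $F_u$ is $B_u$ with $b_\alpha$ replaced by $\beta_\alpha$. The mean squares of $F$ and of its derivatives vanish as $T_L,T_R\to0$.

The initial vector is $\Psi=\chi\otimes|0\rangle$, with $\chi$ drawn from the spectral decomposition of the state of $\mathcal S$. An overline denotes the average over $\beta$ and $\chi$. Subscripts denote explicit time dependence and parentheses denote Heisenberg evolution, so that $A(u)=U(u)^\dagger A_uU(u)$.

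Let $\mathcal W$ be the space of wave packets $\phi(s)=\int e^{i\omega s}\hat\phi(\omega)d\omega$ with $\hat\phi\in C_c^\infty(0,\infty)$. We call the support of $\hat\phi$ the spectrum of $\phi$, and write $\phi^v(s)=\phi(s-v)$. For a final time $t$, define

$$a_\alpha[\phi]=\int\frac{\hat\phi}{g_\alpha}\,b_\alpha\,d\omega,\qquad A[\phi]=\int_0^t\phi(u)A(u)\,du .$$

Since $[a_\alpha[\phi],B_s]=\phi(s)$, the Heisenberg equations give

$$a_\alpha[\phi](u)=a_\alpha[\phi]-i\int_0^u\phi(s)X(s)\,ds. \tag{6}$$

Thus the same operator $X[\phi]$ describes emission into both reservoirs. Similarly, with $\kappa(s)=-2\int J\sin(\omega s)\,d\omega$,

$$U(u)^\dagger B_{u'}U(u)=B_{u'}+\int_0^u\kappa(u'-s)X(s)\,ds. \tag{7}$$

If $A_u$ commutes with $a=a_\alpha[\xi]$, then $A(u)$ commutes with $a(u)$. Equation (6) then yields the exact response formula

$$[a,A(u)]=i\int_0^u\xi(s)\,[X(s),A(u)]\,ds. \tag{8}$$

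Let $A_u$ be uniformly bounded system operators and $Y=A[\phi]$. By Eq. (8), $[a,Y]$ and $[a,[a,Y]]$ are bounded. Using $a\Psi=0$ and $\|a^\dagger w\|^2=\|aw\|^2+[a,a^\dagger]\|w\|^2$, we obtain

$$\|aY\Psi\|+\|a^2Y\Psi\|+\|a^\dagger aY\Psi\|\le C. \tag{9}$$

Here and below, $C$ does not depend on $t$, on the machine, on $F$, or on time shifts of the packets.

## IV. Work, emission and pair creation

A *run* consists of a machine, an initial state, two temperatures and a final time $t$. We consider sequences of runs with fixed $h$ and $J_\alpha$, along which $t\to\infty$ and $T_L,T_R\to0$. For operators $Y_v$, define the seminorm

$$\langle\!\langle Y_v\rangle\!\rangle=\limsup\left(\frac1t\int_0^t\overline{\|Y_v\Psi\|^2}\,dv\right)^{1/2}, \tag{10}$$

where the limit is along the sequence. Bounded terms that decay uniformly with the distance of $v$ from $0$ and $t$ have zero seminorm. We call them *edge terms*.

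We call a family $A_u$ **silent** if $\langle\!\langle A[\phi^v]\rangle\!\rangle=0$ for all $\phi\in\mathcal W$. We call it **pair-free** if

$$\langle\!\langle a_L[\xi^v]\,A[\phi^v]\rangle\!\rangle=0$$

for all $\xi,\phi\in\mathcal W$ with disjoint spectra. For a linear machine, $[a_L[\xi],X[\phi]]$ is the Bogoliubov coefficient for pair creation, which explains the name.

**Lemma 1.** *If $X$ is silent, then $\limsup W(t)/t\le0$.*

*Proof.* The system energy is bounded. The interaction energy is $O(\sqrt t)$ by Eq. (7), because $\kappa\in L^2$. Put $\hat X(\omega)=\int_0^te^{i\omega s}X(s)ds$. Since $b_\alpha(\omega)$ evolves into $b_\alpha(\omega)-ig_\alpha\hat X(\omega)$, the reservoirs gain the energy

$$Q=\int_0^\infty\omega J\,\overline{\|\hat X(\omega)\Psi\|^2}\,d\omega-\int_0^t\overline{\dot F_s\langle X(s)\rangle}\,ds .$$

The last term is $o(t)$. The function $\omega J$ vanishes at $0$ and $\infty$, so for any $\eta>0$ we can choose $\phi\in\mathcal W$ with $\sup|\omega J-2\pi|\hat\phi|^2|\le\eta$. Parseval's identity and $\int\|\hat X\Psi\|^2d\omega\le2\pi t$ give

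$$Q\le\int_{\mathbb R}\overline{\|X[\phi^v]\Psi\|^2}\,dv+2\pi\eta t+o(t).$$

The region $v\notin[0,t]$ contributes $O(1)$, and the rest of the integral is $o(t)$ by assumption. ∎

Causality enters through the fact that slow packets can imitate any signal in the past.

**Lemma 2.** *Fix $\nu>0$ and an integer $m\ge0$. As $\xi\in\mathcal W$ ranges over packets with spectrum in $(0,\nu)$, the vectors $\big(\xi|_{(-\infty,0]},\xi(0),\dots,\xi^{(m)}(0)\big)$ are dense in $L^1(-\infty,0]\oplus\mathbb C^{m+1}$.*

*Proof.* Otherwise, by the Hahn–Banach theorem, a nonzero tempered distribution supported in $(-\infty,0]$ annihilates these packets. Its Fourier transform is the boundary value of a function analytic in a half-plane, and it vanishes on an interval. It therefore vanishes identically, a contradiction. ∎

**Lemma 3.** *Let $A_u$ be uniformly bounded system operators. If $A$ is silent, it is pair-free. If $A$ is pair-free, then $\mathrm{ad}_XA=[X,A]$ is silent.*

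*Proof.* The first claim follows from $\|aY\Psi\|^2\le\|Y\Psi\|\,\|a^\dagger aY\Psi\|$ and Eq. (9).

For the second, fix $\phi\in\mathcal W$ and choose $\nu>0$ so that its spectrum lies above $4\nu$. Given $\delta>0$, Lemma 2 provides a packet $\xi$ with spectrum in $(0,\nu)$ that is within $\delta$ of $\delta^{-1}1_{[-\delta,0]}$ in $L^1(-\infty,0]$. Since $\dot X=i[H_u,X]$, we have $\|X(u)-X(s)\|\le2h|u-s|$. Equation (8) therefore gives, for $u\ge\delta$,

$$\big\|[a_L[\xi^u],A(u)]-i(\mathrm{ad}_XA)(u)\big\|\le2(1+2h)\,\delta\,\|A_u\|. \tag{11}$$

Choose a Schwartz function $k$ such that $\int k(w)e^{i\omega w}dw$ equals $1$ for $|\omega|\le\nu$ and $0$ for $|\omega|\ge2\nu$. Then $\xi^u=\int k(u-v-w)\,\xi^{v+w}dw$. With $\phi_w(s)=\phi(s)k(s-w)$, this gives

$$\int_0^t\phi^v(u)\,[a_L[\xi^u],A(u)]\Psi\,du=\int dw\;a_L[\xi^{w+v}]\,A[\phi_w^v]\,\Psi. \tag{12}$$

Each $\phi_w$ lies in $\mathcal W$ and has spectrum above $2\nu$. Hence, for each $w$, the integrand on the right has zero seminorm. Its norm is at most $C\|\phi_w\|_1$, which is integrable in $w$. By Minkowski's inequality and dominated convergence, the left side has zero seminorm.

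The region $u<\delta$ is an edge term, so Eq. (11) gives

$$\langle\!\langle(\mathrm{ad}_XA)[\phi^v]\rangle\!\rangle\le2(1+2h)\,\delta\,\|\phi\|_1\sup\|A_u\|.$$

Now let $\delta\to0$. ∎

We can now exclude purely coherent emission.

**Proposition 1.** *If $X$ is pair-free, it is silent.*

*Proof.* Integration by parts gives $\dot X[\phi^v]=-X[(\phi')^v]$ up to edge terms, so $\dot X$ is pair-free. By Lemma 3 and induction, $\mathrm{ad}_X^n\dot X$ is silent for every $n\ge1$. For $\Theta>0$,

$$\dot X+\sum_{n\ge1}\frac{(i\Theta)^n}{(n+1)!}\,\mathrm{ad}_X^n\dot X=\frac1\Theta\int_0^\Theta e^{i\theta X}\dot Xe^{-i\theta X}d\theta=\frac{H_u-e^{i\Theta X}H_ue^{-i\Theta X}}{\Theta}. \tag{13}$$

The series converges uniformly in norm, so its sum is silent. The right side has norm at most $2h/\Theta$. Thus $\langle\!\langle\dot X[\phi^v]\rangle\!\rangle\le2h\|\phi\|_1/\Theta$ for every $\Theta$, and $\dot X$ is silent. Every element of $\mathcal W$ is the derivative of another, so $X$ is silent. ∎

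## V. Entanglement between the reservoirs

### A. Entanglement at zero temperature

For fixed $F$ and $\chi$, the state $U(t)\Psi$ is that of a machine coupled to empty reservoirs. Let $S_\Psi(K_R)$ be the entropy of the modes $K_R$ in this state. The next lemma, proved in Appendix A, shows that pair creation at well-separated times adds up in this entropy. It needs no decay of correlations.

**Lemma 4.** *Let $\xi,\phi\in\mathcal W$ have disjoint spectra and let $\eta>0$. There are $\tau$ and $C$, depending only on $\xi,\phi,\eta$ and $J_\alpha$, with the following property. If $v_j=v_0+j\tau$ for $0\le j<N$, and $K_R$ contains the modes $a_R[\phi^{v_j}]$, then*

$$\sum_j\big\|a_L[\xi^{v_j}]X[\phi^{v_j}]\Psi\big\|^2\le\eta N+C\,S_\Psi(K_R). \tag{14}$$

### B. Entanglement at non-zero temperature

The reservoir state is mixed, so a large $S(K_R)$ implies entanglement only if the joint entropy is small. Appendix B proves the required bound.

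**Lemma 5.** *Along a sequence of runs, suppose we are given $O(t)$ modes of $\mathcal E_R$ supported in a fixed compact subset of $(0,\infty)$. There are spaces $K_L,K_R$, with $K_R$ containing these modes, such that*

$$S(K_LK_R)\le2\ln d+o(t). \tag{15}$$

**Proposition 2.** *If $(E_D+\ln d)/t\to0$ along a sequence of runs, then $X$ is pair-free.*

*Proof.* Fix $\xi,\phi,\eta$ and take $\tau$ from Lemma 4. Let $q(v)=\|a_L[\xi^v]X[\phi^v]\Psi\|$ and $N=\lceil t/\tau\rceil$. In each run, averaging over $v_0\in[0,\tau)$ shows that some offset satisfies

$$\tau\sum_j\overline{q(v_j)^2}\ge\int_0^t\overline{q(v)^2}\,dv .$$

Apply Lemma 5 to the modes $a_R[\phi^{v_j}]$. The physical state of $K_R$ is an average of the reduced states of $U(t)\Psi$, each displaced by $\beta_R$. Concavity of the entropy and Eqs. (4) and (15) give

$$\overline{S_\Psi(K_R)}\le S(K_R)\le E_D+S(K_LK_R)=o(t).$$

Equation (14) now yields $\limsup t^{-1}\int_0^t\overline{q^2}\,dv\le\eta$, and $\eta$ is arbitrary. ∎

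**Theorem 1.** *For every $P>0$ there are $\Gamma,T_*,t_*>0$, depending only on $P,h,J_L,J_R$, with the following property. For every machine of Section II, every initial state of $\mathcal S$, all $T_L,T_R\le T_*$ and all $t\ge t_*$,*

$$W(t)\ge Pt\quad\Longrightarrow\quad E_D(t)\ge\Gamma t-2\ln d .$$

*Proof.* Otherwise, for each $n$ there is a run with $T_L,T_R\le1/n$, $t\ge n$, $W\ge Pt$ and $E_D+2\ln d<t/n$. Along this sequence $X$ is pair-free by Proposition 2, and hence silent by Proposition 1. Lemma 1 then contradicts $W\ge Pt$. ∎

### C. Periodically driven machines

For two standard families the assumption on the work can be removed. The proofs are in Appendices C and D.

**Theorem 2.** *Let $d\ge2$ and $H_u=H_0+\epsilon(u)X$, with $\epsilon$ smooth, periodic and not constant. Suppose that the complex Lie algebra generated by $X$ and $[H_0,X]$ contains all traceless matrices. Let $J_\alpha=\lambda_\alpha\omega^{\sigma_\alpha}e^{-\omega/\omega_\alpha}$, with arbitrary positive parameters. Then there are $\Gamma,T_*,t_*>0$ such that $E_D(t)\ge\Gamma t$ for every initial state of $\mathcal S$, all $T_L,T_R\le T_*$ and all $t\ge t_*$.*

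The algebraic assumption is a rank condition of the kind used in control theory. It holds for the driven spin-boson model, $X=\sigma_z$ and $H_0=\Delta\sigma_x$ with $\Delta\ne0$. The theorem covers Ohmic and sub-Ohmic couplings so strong that the undriven spin is localized [13].

**Theorem 3.** *Let $\mathcal S$ be the oscillator of Ref. [1], with $X=x$ and $H_u=p^2/2+V(u)x^2/2$, prepared in a pure Gaussian state. Let $V$ be continuous, periodic and not constant, and let $J_\alpha$ be as in Section II. Suppose the machine is stable, meaning that $\langle x^2+p^2\rangle$ is bounded uniformly in time and in $T_L,T_R\in[0,T_0]$ for some $T_0>0$. Then there are $\Gamma,T_*,t_*>0$ such that $E_D(t)\ge\Gamma t$ for all $T_L,T_R\le T_*$ and all $t\ge t_*$.*

## VI. Conclusions

A finite-level machine that keeps absorbing work must keep entangling its cold reservoirs. The rate and the temperature threshold in Theorem 1 are uniform over dimensions, protocols and initial states. This is more than holds for a harmonic machine, where an external force can do work while merely displacing the reservoir modes.

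Two hypotheses cannot be dropped. The first is the bound on $H_u$. A qubit with $X=\sigma_z$, driven only by periodic instantaneous $\pi$ pulses, dissipates work but leaves the reservoirs in a mixture of two product states. The second is the common coupling operator, without which $\mathcal S$ could consist of two unconnected machines.

Our constants are not explicit, and we do not identify which pairs of frequency bands are entangled. The formulas of Refs. [1,3] remain more informative on these points in their regime. We also do not treat anharmonic oscillators with unbounded coupling operators, or the algebraic cutoff used in the plots of Ref. [1].

## Appendix A: Proof of Lemma 4

We measure the emitted packets one after another and condition on the earlier outcomes, as in the technique of correlation rounding [14]. In this appendix $o(1)$ refers to $\tau\to\infty$. It is uniform in $j$, $t$, $v_0$, $F$ and the machine.

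**Orthogonal modes.** Let $f_{\alpha j}=e^{i\omega v_j}\hat\phi^*/g_\alpha$ be the mode function of $a_\alpha[\phi^{v_j}]$, and let $g_{\alpha,s}=e^{i\omega s}g_\alpha$. Let $\Pi_{\alpha j}$ project onto the span of the $f_{\alpha i}$ with $i<j$.

We have $\langle f_{\alpha i},g_{\alpha,s}\rangle=\phi(s-v_i)$, and $\langle f_{\alpha i},f_{\alpha j}\rangle$ is a Schwartz function of $v_j-v_i$. For large $\tau$ the Gram matrix is therefore diagonally dominant. Consequently $\Pi_{\alpha j}y=\sum_{i<j}y_if_{\alpha i}$, with $\sum|y_i|\le C\sum_{i<j}|\langle f_{\alpha i},y\rangle|$.

Let $a_{\alpha j}$ be the annihilator of $(1-\Pi_{\alpha j})f_{\alpha j}$. Taking $y=f_{\alpha j}$ and $y=g_{\alpha,s}$ gives

$$a_{\alpha j}=a_\alpha[\phi_{\alpha j}],\qquad\|\phi_{\alpha j}-\phi^{v_j}\|_1=o(1),\qquad\int_{v_j-\tau/2}^\infty\|\Pi_{\alpha j}g_{\alpha,s}\|\,ds=o(1). \tag{A1}$$

**Heterodyne measurement.** Introduce independent ancillary modes $c_{\alpha j}$ in the vacuum, normalized like $a_{\alpha j}$. Measure the commuting normal operators $Z_{\alpha j}=a_{\alpha j}+c_{\alpha j}^\dagger$ in the state $\Psi_t=U(t)\Psi$.

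Let $Z_<$ denote all outcomes with index below $j$, and let $I_j=I(Z_{Lj}:Z_{Rj}\,|\,Z_<)$ be the conditional mutual information. The chain rule and the Holevo bound give

$$\sum_jI_j\le I(Z_L:Z_R)\le S_\Psi(K_R). \tag{A2}$$

By Eqs. (6) and (9), $\|a_{\alpha j}\Psi_t\|$ and $\|a_{\alpha j}^2\Psi_t\|$ are bounded. Hence $\mathsf E|Z_{\alpha j}|^4\le C$, where $\mathsf E$ is the expectation over outcomes.

**Prediction from the past.** Fix $j$, and put $\mu=\mathsf E[Z_{Lj}|Z_<]$ and $R=(Z_{Lj}-\mu)^*(Z_{Rj}-\mu)$. Compare the true law of the outcomes with the law that has the same conditional marginals but makes $Z_{Lj}$ and $Z_{Rj}$ independent given $Z_<$.

Under the second law $R$ has mean zero, and under both laws it has bounded second moment. By Pinsker's inequality, the two laws differ by at most $\sqrt{2I_j}$ in $L^1$. The Cauchy–Schwarz inequality then gives $|\mathsf ER|\le CI_j^{1/4}$.

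The ancillas $c_{Lj}$ and $c_{Rj}$ are independent and in the vacuum, so

$$\mathsf ER=\big\langle(a_{Lj}-\mu)\Psi_t,\,(a_{Rj}-\mu)\Psi_t\big\rangle .$$

Put $Y=-iX[\phi^{v_j}]$. By Eqs. (6) and (A1), both $a_{Lj}\Psi_t$ and $a_{Rj}\Psi_t$ equal $U(t)Y\Psi+o(1)$. Therefore $\|(a_{Lj}-\mu)\Psi_t\|^2\le CI_j^{1/4}+o(1)$.

Replace $\mu$ by $\mu_M=\mu\,1_{|\mu|\le M}$. The fourth-moment bound limits the error in this norm to $C/M$. Let $\hat\mu$ be the partial expectation of $\mu_M$ in the ancilla vacuum. It is a reservoir operator with $\|\hat\mu\|\le M$. Projecting onto the ancilla vacuum gives

$$\|(Y-\hat\mu(t))\Psi\|\le C\big(I_j^{1/8}+M^{-1}\big)+o(1). \tag{A3}$$

**The prediction does not respond to new input.** Let $b$ be a normalized mode in the range of $\Pi_{\alpha j}$, and let $c$ be its ancilla. Both $b+c^\dagger$ and its adjoint commute with $\mu_M$. Thus

$$[b,\hat\mu]=\langle0|\mu_Mc^\dagger|0\rangle,\qquad[b^\dagger,\hat\mu]=-\langle0|c\,\mu_M|0\rangle,$$

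and each has norm at most $M$. It follows that

$$\|[B_u,\hat\mu]\|\le2M\sum_\alpha\|\Pi_{\alpha j}g_{\alpha,u}\|. \tag{A4}$$

By Eq. (A1), $\|\hat\mu(t)-\hat\mu(s)\|\le M\,o(1)$ for all $s\in[0,t]$ with $s\ge v_j-\tau/2$. Since $X(s)$ commutes with $\hat\mu(s)$, we get $\|[X(s),\hat\mu(t)]\|\le M\,o(1)$ for these $s$.

Let $a=a_L[\xi^{v_j}]$. It commutes with $\hat\mu$ because the spectra of $\xi$ and $\phi$ are disjoint, so Eq. (8) applies. The times $s<v_j-\tau/2$ carry only an $o(1)$ part of $\|\xi\|_1$. Hence $\|[a,\hat\mu(t)]\|\le M\,o(1)$.

**Conclusion.** Since $a\Psi=0$,

$$\|aY\Psi\|^2=\big\langle a^\dagger aY\Psi,(Y-\hat\mu(t))\Psi\big\rangle+\big\langle aY\Psi,[a,\hat\mu(t)]\Psi\big\rangle .$$

By Eqs. (9) and (A3), this is at most $C(I_j^{1/8}+M^{-1})+(1+M)\,o(1)$. Choose $M$, and then $\tau$, so that the terms without $I_j$ total at most $\eta/2$. Use $CI_j^{1/8}\le\eta/2+C'I_j$, sum over $j$, and apply Eq. (A2). ∎

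## Appendix B: Proof of Lemma 5

Here we work with the physical thermal fields and a purification $\Psi$ of the initial state. We may assume $T_\alpha\le1$.

**Choice of modes.** Take the $O(\ln t)$ bands $[2^k,2^{k+1})$ that meet $[t^{-14/\sigma},t]$. In band $k$, include in $K_\alpha$ all functions $g_\alpha$ times a polynomial of degree less than

$$D_k=\lceil4\cdot2^kt+7\ln t\rceil .$$

Also include in $K_R$ the restrictions of the given modes to each band. The total number of modes is $D=O(t^2)$.

For $0\le s\le t$, expand $e^{i\omega s}$ about the center of band $k$. The Taylor remainder is at most

$$\frac{(2^{k-1}t)^{D_k}}{D_k!}\le(e/8)^{D_k}\le t^{-7}.$$

Let $B_s^\perp$ be the part of the field in the modes orthogonal to $K_L$ and $K_R$. Its variance is the squared norm of the omitted mode functions, weighted by $\coth(\omega/2T_\alpha)$. This weight varies by at most a factor of two within a band. By Eq. (3), frequencies outside the bands contribute $O(t^{-14})$. Thus $\|B_s^\perp\Psi\|\le Ct^{-7}$.

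**Truncated dynamics.** Let $U'$ be the propagator with $B^\perp_s$ omitted. It commutes with $B_s^\perp$. Differentiating the overlap of the two evolved vectors gives

$$|1-\langle U'(t)\Psi,U(t)\Psi\rangle|\le\int_0^t\|B_s^\perp\Psi\|\,\|X(s)\Psi\|\,ds\le Ct^{-6}. \tag{B1}$$

The two states are therefore within trace distance $\varepsilon=Ct^{-3}$. In both, the mean number of quanta in $K_LK_R$ is bounded by a power of $t$, by the Heisenberg equation (6).

We use Winter's continuity bound [15, Lemma 15] for the number operator. It implies that two states of $D$ modes, with mean number at most $\mathcal N$ and trace distance at most $\varepsilon$, satisfy

$$|S-S'|\le2\varepsilon D\left[1+\ln\Big(1+\frac{\mathcal N}{\varepsilon D}\Big)\right]+h_2(\varepsilon), \tag{B2}$$

where $h_2$ is the binary entropy. In our case the right side is $O(t^{-1}\ln t)$.

The unitary $U'$ acts only on $\mathcal SK_LK_R$, so it conserves the entropy of that system. The Araki–Lieb inequality gives

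$$S'(K_LK_R)\le2\ln d+S_{\rm in},$$

where $S_{\rm in}$ is the initial entropy of $K_LK_R$.

**Initial entropy.** Let $s_\alpha(\omega)$ be the entropy of a thermal oscillator at temperature $T_\alpha$. It decreases with $\omega$, and $\int_0^\infty s_\alpha\,d\omega=\pi^2T_\alpha/3$. Each mode in band $k$ contributes at most $s_\alpha(2^k)$. The polynomial modes therefore contribute at most

$$\sum_{\alpha,k}D_k\,s_\alpha(2^k)\le\frac{8\pi^2}{3}(T_L+T_R)\,t+O(\ln^3t)=o(t).$$

The $O(t)$ additional modes lie in a fixed set of bands, where $s_R\to0$. They also contribute $o(t)$. ∎

## Appendix C: Proof of Theorem 2

If the theorem fails, there is a sequence of runs of this machine with $E_D/t\to0$. By Propositions 2 and 1, $X$ is silent. We show that $\epsilon$ is then silent too, which is impossible.

**An algebra of observables.** Put $\Phi_u=\epsilon(u)+F_u+B_u$. Let $\mathcal P$ be the algebra generated by the constant matrices and by $\Phi,\Phi',\Phi'',\dots$, where primes are derivatives in $u$. The commutators of these fields are constants. In particular,

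$$[\Phi,\Phi']=2i\int\omega J\,d\omega\ne0 .$$

The algebra is preserved by $\mathrm{ad}_X$ and by the derivation $\mathcal DA=\partial_uA+i[H_0+X\Phi,A]$. The latter satisfies $dA(u)/du=(\mathcal DA)(u)$.

**Moment bounds.** For the stated spectral densities, $\int J_\alpha e^{i\omega s}d\omega$ is proportional to $(\omega_\alpha^{-1}-is)^{-\sigma_\alpha-1}$. Hence $\kappa$ and all its derivatives are integrable.

Consider a product of a fixed number of factors. Let each be a bounded system operator at some time, an evolved field $\Phi^{(k)}(u)$, or $a_L[\xi^v]$ or its adjoint. We claim that it maps $\Psi$ to a vector whose mean squared norm is bounded uniformly in all the times.

By Eq. (7), $\Phi^{(k)}(u)$ is the sum of a free field, a classical variable with bounded moments, and a bounded integral of $X$. By Eqs. (7) and (8), the commutator of a free field with an evolved system operator is an integral of products of evolved system operators, with an integrable kernel. We can thus move all free fields to the right, where they act on the vacuum. This proves the claim.

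**Operations that preserve silence.** Integration by parts shows that $\mathcal D$ preserves silence on $\mathcal P$.

So does $\mathrm{ad}_X$. To see this, repeat the proof of Lemma 3, measuring errors by their mean squared norm on $\Psi$. The moment bounds replace Eq. (9) and control $[X(s),A(u)]$ and $[\dot X(s),A(u)]$. There is one new term, since $[a_L[\xi^u],A(u)]$ now also contains

$$\sum_k\xi^{(k)}(0)\,\frac{\partial A}{\partial\Phi^{(k)}}(u).$$

Lemma 2 lets us require $|\xi^{(k)}(0)|\le\delta$ for the finitely many $k$ involved. The error in Eq. (11) is then still $O(\delta)$, with a constant independent of $\xi$.

Let $\mathfrak L$ be the smallest subspace of $\mathcal P$ that contains $X$ and is invariant under $\mathcal D$ and $\mathrm{ad}_X$. All its elements are silent. It is also a Lie algebra. Indeed, the subspace $\{A:[A,\mathfrak L]\subset\mathfrak L\}$ contains $X$ and is invariant under both derivations, so it contains $\mathfrak L$.

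**The total force is silent.** Since $\mathcal DX=i[H_0,X]$, our assumption implies that $\mathfrak L$ contains the algebra $\mathfrak{sl}_d$ of traceless matrices. For $A\in\mathfrak{sl}_d$,

$$i\Phi[X,A]=\mathcal DA-i[H_0,A]\in\mathfrak L .$$

The set $\{A\in\mathfrak{sl}_d:\Phi A\in\mathfrak L\}$ is thus a nonzero ideal, so it is all of $\mathfrak{sl}_d$. Taking commutators gives $\Phi^2\mathfrak{sl}_d\subset\mathfrak L$. Applying $\mathcal D$ to $\Phi A$ then gives $\Phi'\mathfrak{sl}_d\subset\mathfrak L$.

For a nonzero traceless Hermitian $A$,

$$[\Phi^2A,\Phi'A]=2[\Phi,\Phi']\,\Phi A^2\in\mathfrak L .$$

Subtracting the traceless part of $A^2$ shows that $\Phi\in\mathfrak L$. Hence the following family is silent:

$$\Phi(u)=\epsilon(u)+F_u+B_u+\int_0^u\kappa(u-s)X(s)\,ds .$$

The last three terms are each silent:

- The mean square of $F$ tends to zero.
- The operator $\int_{\mathbb R}\phi^v(u)B_u\,du$ contains only annihilators.
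- The memory term, smeared with $\phi^v$, equals $\int_0^\infty\kappa(w)X[\phi^{v-w}]\,dw$ up to edge terms. This has zero seminorm by dominated convergence.

Therefore $\epsilon$ is silent. For a real periodic function, silence means that every Fourier coefficient at a nonzero frequency vanishes. So $\epsilon$ is constant, a contradiction. ∎

## Appendix D: Proof of Theorem 3

Suppose again that $E_D/t\to0$ along a sequence of runs. We first check that Lemmas 4 and 5 hold for the oscillator.

**Lemma 4.** The force $F$ only displaces the state. It changes neither $S_\Psi(K_R)$ nor the number $[a,Y]$, so we may set $F=0$. Stability gives $\|x(s)\Psi\|\le C$. The heterodyne outcomes are Gaussian with bounded second moments, so their fourth moments are bounded. The derivation of Eqs. (A1)–(A4) is otherwise unchanged.

Since $[a,Y]$ is a number,

$$\|aY\Psi\|=|\langle a^\dagger\Psi,Y\Psi\rangle|\le C\|(Y-\hat\mu(t))\Psi\|+\big|\langle\Psi,[a,\hat\mu(t)]\Psi\rangle\big| .$$

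For the last term, use Eq. (8) and the bound

$$\big|\langle\Psi,[x(s),\hat\mu(t)]\Psi\rangle\big|\le C\min\Big\{M,\int_s^t\|[B_u,\hat\mu]\|\,du\Big\},$$

which follows from the Heisenberg equation for $\hat\mu$. The last term is thus $M\,o(1)$. As $\|aY\Psi\|$ is bounded, Eq. (14) follows as before.

**Lemma 5.** Equation (B1) needs only the second moment of $x$ in the true evolution. The true and truncated states are both Gaussian, and their trace distance tends to zero. Two Gaussian distributions on the line that are close in total variation have comparable second moments. So the moment bounds for every quadrature transfer to the truncated state.

In particular, the entropy of $\mathcal S$ stays bounded. Equation (15) therefore holds with a constant in place of $2\ln d$, and Proposition 2 shows that $x$ is pair-free.

**The response cannot be stationary.** The Green function $G(u,s)=i[x(u),x(s)]$ is a real number, and it is bounded by stability. For $u>s$ it solves

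$$\partial_u^2G(u,s)+V(u)G(u,s)+\int_s^u\kappa(u-u')G(u',s)\,du'=0,$$

with $G=0$ and $\partial_uG=1$ at $u=s$. Thus $G(u,u-w)$ is continuous, is periodic in $u$, and satisfies

$$G(u,u-w)=w-V(u)w^3/6+o(w^3). \tag{D1}$$

By Eq. (8),

$$[a_L[\xi^u],x(u)]=-\int_0^u\xi(-w)\,G(u,u-w)\,dw .$$

Fix $\phi$, and choose $\nu$ as in Lemma 3. Equation (12) shows that this function of $u$, smeared with $\phi^v$, has zero seminorm whenever $\xi$ has spectrum in $(0,\nu)$. By Lemma 2 and the boundedness of $G$, the same holds for every $\xi\in L^1(-\infty,0]$.

Concentrating $\xi$ near a point shows that $u\mapsto G(u,u-w)$ is silent for each $w>0$. This function is real and periodic, so it is constant. Equation (D1) then forces $V$ to be constant, a contradiction. ∎
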